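\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[body={15cm,23.1cm},centering]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\g}{\nabla}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Loss of polyconvexity: an elementary proof]
{Loss of polyconvexity in a laminate: an elementary proof}
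\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}
\small
\noindent{\bf Abstract.}
Barchiesi proved that, for every $p\geq2$, a laminate of two polyconvex energies with
$p$-growth can have a homogenized energy whose zero set is not polyconvex.
His proof rests on two-scale Young measures and on \v Sver\'ak's quasiconvex functions of
symmetric matrices. We prove the full theorem without either tool. The main step is to
replace one component of the deformation by its running maximum along horizontal lines;
an integration by parts then gives the required lower bound.

\vspace{10pt}
\noindent{\bf Keywords:}
homogenization, polyconvexity, laminates, running maximum, $\Gamma$-convergence

\vspace{6pt}
\noindent{\bf 2020 Mathematics Subject Classification:} 35B27, 49J45, 74Q05
\end{minipage}
\end{center}

\bigskip
\tableofcontents

%%--------------------------------------------------------------------------
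\section{Introduction}

\noindent
Consider an elastic body that occupies a bounded open set $\Om\subset\R^d$ and is made of
$n$ periodically arranged materials. The arrangement is given by a measurable partition
$P_1,\ldots,P_n$ of $\square:=[0,1)^d$, and the $k$-th material has a continuous energy density
$\W_k:\M^{s\times d}\to[0,+\infty)$. If the period is $\e$, a deformation $u$ has energy
\begin{equation*}
E_\e(u)=\int_\Om\W\Bigl(\Bigl\langle\frac{x}{\e}\Bigr\rangle,\g u(x)\Bigr)dx,
\qquad
\W(y,\Lambda):=\sum_{k=1}^n\chi_{P_k}(y)\,\W_k(\Lambda),
\end{equation*}
where $\langle x\rangle$ is the representative in $\square$ of $x$ modulo $\mathbb{Z}^d$.
Assume that, for some $p\in(1,+\infty)$ and $c_1,c_2,c_3>0$,
\begin{equation}\label{growth}
c_1|\Lambda|^p-c_2\leq\W_k(\Lambda)\leq c_3(1+|\Lambda|^p)
\quad\text{for all $k$ and $\Lambda$.}
\end{equation}
As $\e\to0^+$, the energies $E_\e$ then $\Gamma$-converge to a functional
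$\int_\Om\W_{hom}(\g u)\,dx$. The \emph{homogenized integrand} $\W_{hom}$ is always
quasiconvex. One way to see that it need not inherit polyconvexity from the $\W_k$ is to
look at its zeros.

\begin{defi}[{\cite[Definition 1.1]{Bar}}]\label{hom set}
Let $\A_1,\ldots,\A_n\subset\M^{s\times d}$ be nonempty compact sets and put
\begin{equation*}
\D(y,\Lambda):=\sum_{k=1}^n\chi_{P_k}(y)\dist(\Lambda,\A_k).
\end{equation*}
A matrix $A$ belongs to the \emph{homogenized set} $\A_{hom}$ if, whenever $\e_h\to0^+$,
one can find maps $u_h$ with
\begin{itemize}
\item[i)] $u_h\rightharpoonup Ax$ weakly* in $W^{1,\infty}(\Om,\R^s)$;
\item[ii)] $\D\bigl(\langle x/\e_h\rangle,\g u_h(x)\bigr)\to0$ in measure.
\end{itemize}
\end{defi}

This article gives new proofs of the two theorems of Barchiesi's paper \cite{Bar}.
The first one translates statements about sets into statements about energies.

\begin{teo}\label{zero set}
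Let $\W_1,\ldots,\W_n:\M^{s\times d}\to[0,+\infty)$ be continuous functions that satisfy
\eqref{growth} and have nonempty zero sets $\A_k:=\W_k^{-1}(0)$. Then, for any measurable
partition $P_1,\ldots,P_n$ of $\square$,
\begin{equation*}
\W_{hom}^{-1}(0)=\A_{hom}.
\end{equation*}
\end{teo}

The second one is the main result. Polyconvex functions, polyconvex sets and the polyconvex
hull $\B^{pc}$ are defined in Section~\ref{sec poly}.

\begin{teo}\label{main}
\textnormal{(Loss of polyconvexity)}.
Let $d=s=n=2$, $P_1=[0,\frac12)\times[0,1)$ and $P_2=[\frac12,1)\times[0,1)$.
Denoting by $O$ the zero matrix, set
\begin{align*}
\A_1&=\{O,A_1^1,A_1^2\}, & A_1^1&=\diag(-\tfrac12,1), & A_1^2&=\diag(-2,2),\\
\A_2&=\{O,A_2^1,A_2^2\}, & A_2^1&=\diag(\tfrac52,1),  & A_2^2&=\diag(3,2),\\
\B  &=\{O,B^1,B^2\},     & B^1  &=\diag(1,1),         & B^2  &=\diag(\tfrac12,2),
\end{align*}
so that $B^j=\frac12(A_1^j+A_2^j)$. Then:
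\begin{itemize}
\item[i)] the sets $\A_1$ and $\A_2$ are polyconvex;
\item[ii)] for every $p\geq2$, they are the zero sets of polyconvex functions
$\W_1,\W_2:\M^{2\times2}\to[0,+\infty)$ that satisfy \eqref{growth};
\item[iii)] $\B\subseteq\A_{hom}$ but $\B^{pc}\nsubseteq\A_{hom}$, so that $\A_{hom}$ is not
polyconvex;
\item[iv)] for any $\W_1,\W_2$ as in \textnormal{(ii)}, the integrand $\W_{hom}$ is not
polyconvex.
\end{itemize}
\end{teo}

That homogenization can destroy polyconvexity was discovered by Braides \cite{Br}. He used
phases with different growth, together with the fact that a polyconvex function with
subquadratic growth is convex. A variant in which both phases have quadratic growth appears
in \cite{BD}. In Theorem~\ref{main}, by contrast, the geometry is a simple laminate and the
obstruction lies in the zero set, whatever the exponent.

The difficulty of Theorem~\ref{main} is to exclude a point of $\B^{pc}$ from $\A_{hom}$,
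since no polyconvex function can separate such a point from $\B$. In \cite{Bar} this is done,
after developing the theory of two-scale Young measures, by quoting a theorem of
\v Sver\'ak \cite{Sv92} (see also \cite{FZ}): the function equal to the determinant on
positive definite matrices, and to zero elsewhere, satisfies Jensen's inequality along
bounded sequences of asymptotically symmetric gradients. On diagonal matrices this function
is $\Lambda_{11}^+\Lambda_{22}^+$, where $t^+:=\max\{t,0\}$. The inequality that is needed
also follows from M\"uller's theorem \cite{Mu} on separately convex functions, which answered
a question of Tartar \cite{Ta} by means of estimates between Haar projections and Riesz
transforms. M\"uller's theorem was extended to triangular matrices by Harris, Kirchheim and
Lin \cite{HKL}.

Our contribution is a direct proof of this inequality (Lemma~\ref{key}). The idea is the
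following. Let $(f,g)$ be a Lipschitz map close to $(\alpha x_1,\beta x_2)$, with
$\alpha,\beta>0$ and with $\partial_1g$ small. The running maximum $F$ of $f$ in the variable
$x_1$ is still Lipschitz and still close to $\alpha x_1$, and it satisfies
$0\leq\partial_1F\leq(\partial_1f)^+$. Hence
\begin{equation*}
(\partial_1f)^+(\partial_2g)^+\;\geq\;\partial_1F\,\partial_2g
\;=\;\det\g(F,g)+\partial_2F\,\partial_1g .
\end{equation*}
The determinant has mean value close to $\alpha\beta$, and the last term is small.

The running maximum is the device behind F.~Riesz's rising sun lemma \cite{Ri}. The general
scheme of forcing one row of a gradient into a convex set, and then pairing it with the other
row through the determinant, also occurs in a recent proof of quasiconvexity in two dimensions
by Agazzi, Astala, Bruno, Cassese, Chang, Faraco, Guerra, Kirchheim, Koski, Kristensen,
Pasqualotto, Prause, Tione, \v Sver\'ak and Sz\'ekelyhidi, which we know only through the
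account in \cite{Zho}. We are not aware of an earlier proof of Lemma~\ref{key} by running
maxima. From \cite{Bar} we keep the example, the subtraction of a laminate in
Lemma~\ref{quadrant} and, with small changes, the algebra of Section~\ref{sec poly}.

Statements (i)--(iii) are proved from basic properties of Lipschitz functions alone.
For Theorem~\ref{zero set}, and hence for (iv), we also use the homogenization theorem that
defines $\W_{hom}$ and two textbook facts on the Hardy--Littlewood maximal function.
Young measures are not needed anywhere.

Section~\ref{sec max} contains the inequality just described. Section~\ref{sec gamma} proves
Theorem~\ref{zero set}, Section~\ref{sec poly} constructs the polyconvex energies, and
Section~\ref{sec proof} completes the proof of Theorem~\ref{main}.

%%--------------------------------------------------------------------------
\section{Running maxima}\label{sec max}

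\noindent
In this section $d=2$, and a \emph{square} is a closed square with sides parallel to the axes.
On a square, weak* convergence in $W^{1,\infty}$ amounts to uniform convergence with bounded
Lipschitz constants. We shall use the weak continuity of the determinant, whose proof we
recall.

\begin{rem}\label{det}
If $(F_h,g_h)\rightharpoonup(F,g)$ weakly* in $W^{1,\infty}$ on a square $Q$, then
\begin{equation*}
\int_Q\det\g(F_h,g_h)\,dx\to\int_Q\det\g(F,g)\,dx .
\end{equation*}
Indeed, the identity
\begin{equation*}
\det\g(F_h,g_h)=\partial_1(F_h\,\partial_2g_h)-\partial_2(F_h\,\partial_1g_h)
\end{equation*}
holds for smooth functions and, by mollification, in the sense of distributions for Lipschitz
ones. In each product on the right one factor converges uniformly and the other weakly* in
$L^\infty$. So the determinants converge as distributions in the interior of $Q$. Being
uniformly bounded, they converge weakly* in $L^\infty(Q)$.
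\end{rem}

\begin{lem}\label{key}
Let $\alpha,\beta>0$. Suppose that $(f_h,g_h)\rightharpoonup(\alpha x_1,\beta x_2)$ weakly* in
$W^{1,\infty}$ on a square $Q$, and that $\partial_1g_h\to0$ in $L^1(Q)$. Then
\begin{equation*}
\liminf_{h\to+\infty}\int_Q(\partial_1f_h)^+(\partial_2g_h)^+\,dx\geq\alpha\beta\,|Q| .
\end{equation*}
\end{lem}

\begin{proof}
After a translation and the addition of constants, we may take $Q=[0,l]^2$. Let $L$ be a common
Lipschitz constant of the $f_h$, and define on $Q$
\begin{equation*}
F_h(x_1,x_2):=\max_{0\leq t\leq1}f_h(tx_1,x_2).
\end{equation*}
As a maximum of $L$-Lipschitz functions, $F_h$ is $L$-Lipschitz. It is nondecreasing in $x_1$,
and $F_h\geq f_h$. Since $\alpha>0$, we have $\alpha x_1=\max_{0\leq t\leq1}\alpha tx_1$, and so
\begin{equation*}
\sup_Q|F_h-\alpha x_1|\leq\sup_Q|f_h-\alpha x_1|\to0 .
\end{equation*}
We claim that
\begin{equation}\label{slope}
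0\leq\partial_1F_h\leq(\partial_1f_h)^+\quad\text{a.e. in }Q .
\end{equation}
The first inequality is the monotonicity. For the second, take an interior point $x$ at which
both functions are differentiable. If $F_h(x)=f_h(x)$, then $F_h-f_h$ has a minimum at $x$, so
$\partial_1F_h(x)=\partial_1f_h(x)$. If $F_h(x)>f_h(x)$, then $f_h(\cdot,x_2)$ stays below
$F_h(x)$ on some interval $[x_1,x_1+\delta]$. Thus $F_h(\cdot,x_2)$ is constant on that
interval, and $\partial_1F_h(x)=0$. This proves \eqref{slope}.

From \eqref{slope} we get
\begin{equation*}
\int_Q(\partial_1f_h)^+(\partial_2g_h)^+\,dx
\geq\int_Q\partial_1F_h\,\partial_2g_h\,dx
\geq\int_Q\det\g(F_h,g_h)\,dx-L\int_Q|\partial_1g_h|\,dx .
\end{equation*}
By Remark~\ref{det}, the right-hand side tends to $\alpha\beta\,|Q|$.
\end{proof}

%%--------------------------------------------------------------------------
\section{Gamma-limits and their zeros}\label{sec gamma}

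\noindent
Here $d$, $s$ and $n$ are arbitrary. Extend $E_\e$ by $+\infty$ from $W^{1,p}(\Om,\R^s)$ to
$L^p(\Om,\R^s)$. The homogenization theorem \cite[Theorem 14.5]{BD} states that, under
\eqref{growth}, there is a quasiconvex function $\W_{hom}\geq0$ with the following property.
For every $\e_h\to0^+$ and every $u\in W^{1,p}(\Om,\R^s)$,
\begin{equation*}
\liminf_{h\to+\infty}E_{\e_h}(u_h)\geq\int_\Om\W_{hom}(\g u)\,dx
\quad\text{whenever $u_h\to u$ in $L^p$,}
\end{equation*}
and along at least one such sequence the energies converge to the right-hand side. We take
this as the definition of $\W_{hom}$. In particular, for any fixed sequence $\e_h\to0^+$,
\begin{equation}\label{zeros}
\W_{hom}(A)=0\iff
E_{\e_h}(u_h)\to0\ \text{ for some sequence $u_h\to Ax$ in $L^p(\Om,\R^s)$.}
\end{equation}

To pass from Sobolev maps to Lipschitz maps we use the standard truncation of Acerbi and Fusco
\cite{AF} and Zhang \cite{Zha}, of which we include a proof. It relies on two properties of the
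centred Hardy--Littlewood maximal operator $M$, valid for $1<p<+\infty$:
\begin{itemize}
\item[(M1)] $\|Mr\|_{L^p}\leq C\|r\|_{L^p}$ for all $r\in L^p(\R^d)$
(see \cite[Chapter I]{St});
\item[(M2)] if $w\in W^{1,p}(\R^d,\R^s)$, then
$|w(x)-w(y)|\leq C|x-y|\bigl(M|\g w|(x)+M|\g w|(y)\bigr)$ for all $x,y$ outside a null set
(see \cite{Ha}).
\end{itemize}
The constants depend only on $d$, $s$ and $p$.

\begin{lem}\label{truncation}
Let $R\geq0$ and $w_h\in W^{1,p}(\Om,\R^s)$. Suppose that $w_h$ and $(|\g w_h|-R)^+$ tend to $0$
in $L^p(\Om)$. Then there are maps $z_h\rightharpoonup0$ weakly* in $W^{1,\infty}(\Om,\R^s)$ with
$|\{\g z_h\neq\g w_h\}|\to0$.
\end{lem}

\begin{proof}
Take cut-off functions $\zeta_h\in C_c^\infty(\Om,[0,1])$ with
$|\Om\setminus\{\zeta_h=1\}|\to0$. By repeating each of them often enough, we can ensure that
$\|\g\zeta_h\|_{L^\infty}\|w_h\|_{L^p}\to0$. Replacing $w_h$ by $\zeta_hw_h$, extended by zero,
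we may therefore assume that the hypotheses hold on the whole of $\R^d$.

Put $r_h:=(|\g w_h|-R)^+$ and $G_h:=\{Mr_h\leq1\}$. By (M1), $|\R^d\setminus G_h|\to0$.
On $G_h$ we have $M|\g w_h|\leq R+1$. By (M2), after removing a null set from $G_h$, the
restriction of $w_h$ to $G_h$ is Lipschitz with a constant independent of $h$. Extend it to a map
$z_h$ on $\R^d$, keeping the Lipschitz constants bounded. Then $\g z_h=\g w_h$ a.e.\ on $G_h$.
Moreover $z_h\to0$ in measure on $\R^d$, and for maps with a common Lipschitz constant this
implies uniform convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero set}]
The sets $\A_k$ are compact by \eqref{growth}. Fix any sequence $\e_h\to0^+$.

Let $A\in\A_{hom}$ and take $u_h$ as in Definition~\ref{hom set}. These maps converge to $Ax$
boundedly and locally uniformly, hence in $L^p$. Each $\W_k$ vanishes on $\A_k$ and is uniformly
continuous on bounded sets, so the functions $\W(\langle x/\e_h\rangle,\g u_h)$ are uniformly
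bounded and tend to $0$ in measure. Thus $E_{\e_h}(u_h)\to0$, and $\W_{hom}(A)=0$ by
\eqref{zeros}.

Conversely, let $\W_{hom}(A)=0$ and take $u_h\in W^{1,p}(\Om,\R^s)$ as in \eqref{zeros}.
For every $\eta>0$ there is a constant $C_\eta$ such that
\begin{equation*}
\D^p\leq\eta+C_\eta\W\quad\text{on }\square\times\M^{s\times d}.
\end{equation*}
Indeed, the quotient $\dist^p(\cdot,\A_k)/\W_k$ is continuous on the closed set
$\{\dist^p(\cdot,\A_k)\geq\eta\}$, and it is bounded at infinity by \eqref{growth}. It follows
that
\begin{equation*}
\D_h:=\D\bigl(\langle x/\e_h\rangle,\g u_h\bigr)\to0\quad\text{in }L^p(\Om).
\end{equation*}
If $R$ is the maximum of $|\Lambda-A|$ over $\Lambda\in\bigcup_k\A_k$, then
$|\g u_h-A|\leq R+\D_h$. So Lemma~\ref{truncation} applies to $w_h:=u_h-Ax$, and the resulting
maps $Ax+z_h$ satisfy both conditions of Definition~\ref{hom set}. As $\e_h$ was arbitrary,
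$A\in\A_{hom}$.
\end{proof}

%%--------------------------------------------------------------------------
\section{Polyconvex sets and functions}\label{sec poly}

\noindent
From now on $d=s=2$, and we write $\widehat\Lambda:=(\Lambda,\det\Lambda)\in\R^5$.

\begin{defi}
A function on $\M^{2\times2}$ is \emph{polyconvex} if it has the form
$\Lambda\mapsto\V(\widehat\Lambda)$ with $\V:\R^5\to\R$ convex. A set is \emph{polyconvex} if it
has the form $\{\Lambda:\widehat\Lambda\in\K\}$ with $\K\subseteq\R^5$ convex. The
\emph{polyconvex hull} $\A^{pc}$ is the intersection of all polyconvex sets that contain $\A$.
\end{defi}

\begin{rem}\label{poly zero}
The zero set of a nonnegative polyconvex function is polyconvex: take $\K=\{\V\leq0\}$.
\end{rem}

Let $\A=\{C_1,\ldots,C_m\}$, with distinct matrices $C_j=\diag(a_j,b_j)$, and let $\K_\A$ be the
convex hull of $\widehat C_1,\ldots,\widehat C_m$. Directly from the definition,
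$\A^{pc}=\{\Lambda:\widehat\Lambda\in\K_\A\}$. For weights $t_j$ with sum $1$ we have the identity
\begin{equation*}
\sum_jt_ja_jb_j-\Bigl(\sum_jt_ja_j\Bigr)\Bigl(\sum_jt_jb_j\Bigr)
=\sum_{i<j}t_it_j(a_i-a_j)(b_i-b_j).
\end{equation*}
Therefore, as in \cite[Section 5]{Bar} (compare \cite[Lemma 3]{Sv93}),
\begin{equation}\label{hull}
\A^{pc}=\Bigl\{\sum_jt_jC_j\;:\;t_j\geq0,\ \ \sum_jt_j=1,\ \
\sum_{i<j}t_it_j\det(C_i-C_j)=0\Bigr\}.
\end{equation}

\begin{lem}\label{wells}
Let $\A$ be as above, and suppose that the numbers $\det(C_i-C_j)$, $i<j$, are all positive or
all negative. Then $\A$ is polyconvex. Moreover, for every $p\geq2$ it is the zero set of a
nonnegative polyconvex function that satisfies \eqref{growth}.
\end{lem}

\begin{proof}
The last condition in \eqref{hull} forces $t_it_j=0$ for all $i<j$. So only one weight is
nonzero, and $\A^{pc}=\A$. With $R:=\max_j|C_j|$, the function
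\begin{equation*}
\Lambda\mapsto\dist(\widehat\Lambda,\K_\A)+\bigl((|\Lambda|-R)^+\bigr)^p
\end{equation*}
is nonnegative, polyconvex, and vanishes exactly on $\A$. Its first term is at most
$C(1+|\Lambda|^2)$, and its second term lies between $2^{1-p}|\Lambda|^p-R^p$ and $|\Lambda|^p$.
Since $p\geq2$, this gives \eqref{growth}.
\end{proof}

%%--------------------------------------------------------------------------
\section{Proof of Theorem \ref{main}}\label{sec proof}

\noindent
Let $P_k$, $\A_k$ and $\B$ be as in Theorem~\ref{main}. We first describe the simple laminates
adapted to $P_1$ and $P_2$. Let $\e_h\to0^+$, and let $S_1=\diag(\sigma_1,\tau)$ and
$S_2=\diag(\sigma_2,\tau)$ have the same second entry. Denote by $\sigma$ the $1$-periodic
function equal to $\sigma_1$ on $[0,\frac12)$ and to $\sigma_2$ on $[\frac12,1)$, and set
\begin{equation*}
\ell_h(x):=\Bigl(\int_0^{x_1}\sigma(t/\e_h)\,dt,\ \tau x_2\Bigr).
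\end{equation*}
The integral differs from $\frac12(\sigma_1+\sigma_2)x_1$ by at most
$\e_h|\sigma_1-\sigma_2|$. Thus
\begin{equation}\label{laminate}
\g\ell_h=S_k\ \text{ a.e. where }\langle x/\e_h\rangle\in P_k,
\qquad
\ell_h\rightharpoonup\tfrac12(S_1+S_2)x\ \text{ weakly* in }W^{1,\infty}(\Om,\R^2).
\end{equation}

\begin{lem}\label{quadrant}
If $a>\frac12$ and $b>1$, then $\diag(a,b)\notin\A_{hom}$.
\end{lem}

\begin{proof}
Suppose otherwise. Fix $\e_h\to0^+$ and take $u_h$ as in Definition~\ref{hom set}, with
$A=\diag(a,b)$. Let $\ell_h$ be the laminate with $S_1=\diag(-2,1)$ and $S_2=\diag(3,1)$, and put
$(f_h,g_h):=u_h-\ell_h$. By \eqref{laminate},
\begin{equation*}
(f_h,g_h)\rightharpoonup\bigl((a-\tfrac12)x_1,\,(b-1)x_2\bigr)
\quad\text{weakly* in }W^{1,\infty}(\Om,\R^2),
\end{equation*}
and the distance of $\g(f_h,g_h)$ from the union of the sets
\begin{align*}
\A_1-S_1&=\{\diag(2,-1),\ \diag(\tfrac32,0),\ \diag(0,1)\},\\
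\A_2-S_2&=\{\diag(-3,-1),\ \diag(-\tfrac12,0),\ \diag(0,1)\}
\end{align*}
tends to $0$ in measure. The continuous functions $\Lambda_{21}$ and
$\Lambda_{11}^+\Lambda_{22}^+$ vanish on both sets. Since the gradients are uniformly bounded,
\begin{equation*}
\partial_1g_h\to0\quad\text{and}\quad(\partial_1f_h)^+(\partial_2g_h)^+\to0
\quad\text{in }L^1(\Om).
\end{equation*}
This contradicts Lemma~\ref{key}, applied on any square $Q\subset\Om$ with
$\alpha=a-\frac12$ and $\beta=b-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The determinants of $A_k^1$, $A_k^2$ and $A_k^2-A_k^1$ are $-\frac12$, $-4$, $-\frac32$ for $k=1$,
and $\frac52$, $6$, $\frac12$ for $k=2$. Hence Lemma~\ref{wells} gives (i) and (ii).

Using \eqref{laminate} with $(S_1,S_2)$ equal to $(O,O)$, $(A_1^1,A_2^1)$ and $(A_1^2,A_2^2)$, we
obtain $\B\subseteq\A_{hom}$. Now consider
\begin{equation*}
B:=\tfrac19\,O+\tfrac49\,B^1+\tfrac49\,B^2=\diag\bigl(\tfrac23,\tfrac43\bigr).
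\end{equation*}
We have $\det B=\frac89=\frac19\det O+\frac49\det B^1+\frac49\det B^2$, so $B\in\B^{pc}$.
By Lemma~\ref{quadrant}, $B\notin\A_{hom}$. Since every polyconvex set that contains $\B$ also
contains $\B^{pc}$, this proves (iii).

Finally, let $\W_1,\W_2$ be as in (ii). By Theorem~\ref{zero set}, the zero set of $\W_{hom}$ is
$\A_{hom}$. Statement (iv) follows from (iii) and Remark~\ref{poly zero}.
\end{proof}

The same argument recovers two further facts established in \cite{Bar}.

\begin{rem}
No point of $\B^{pc}\setminus\B$ lies in $\A_{hom}$. By \eqref{hull}, such a point is a convex
combination $\diag(a,b)=t_0O+t_1B^1+t_2B^2$ with $2t_0(t_1+t_2)=t_1t_2$. If one weight vanished,
so would a second one, and the point would lie in $\B$. Hence all weights are positive, and the
equation gives $t_0<\min\{t_1,t_2\}$. Therefore $a-\frac12=\frac12(t_1-t_0)>0$ and
$b-1=t_2-t_0>0$, and Lemma~\ref{quadrant} applies.
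\end{rem}

\begin{rem}
One of the two phases can be taken convex. If $\A_2^{co}$ is the convex hull of $\A_2$, the
matrices in $\A_2^{co}-\diag(3,1)$ are diagonal and satisfy $\Lambda_{11}\leq0$. So the proof of
Lemma~\ref{quadrant} is unchanged when $\A_2$ is replaced by $\A_2^{co}$, and (iii) and (iv)
remain true for this set and for the convex energy $\W_2=\dist^p(\cdot,\A_2^{co})$.
\end{rem}

%%--------------------------------------------------------------------------
\begin{thebibliography}{99}

\bibitem{AF} E.~Acerbi and N.~Fusco,
\emph{Semicontinuity problems in the calculus of variations},
Arch. Rational Mech. Anal. \textbf{86} (1984), 125--145.

\bibitem{Bar} M.~Barchiesi,
\emph{Loss of polyconvexity by homogenization: a new example},
Calc. Var. Partial Differential Equations \textbf{30} (2007), 215--230.
Numbering refers to arXiv:math/0603711.

\bibitem{Br} A.~Braides,
\emph{Loss of polyconvexity by homogenization},
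Arch. Rational Mech. Anal. \textbf{127} (1994), 183--190.

\bibitem{BD} A.~Braides and A.~Defranceschi,
\emph{Homogenization of multiple integrals},
Oxford University Press, New York, 1998.

\bibitem{FZ} D.~Faraco and X.~Zhong,
\emph{Quasiconvex functions and Hessian equations},
Arch. Ration. Mech. Anal. \textbf{168} (2003), 245--252.

\bibitem{Ha} P.~Haj{\l}asz,
\emph{Sobolev spaces on an arbitrary metric space},
Potential Anal. \textbf{5} (1996), 403--415.

\bibitem{HKL} T.~L.~J.~Harris, B.~Kirchheim and C.-C.~Lin,
\emph{Two-by-two upper triangular matrices and Morrey's conjecture},
Calc. Var. Partial Differential Equations \textbf{57} (2018), article 73.

\bibitem{Mu} S.~M\"uller,
\emph{Rank-one convexity implies quasiconvexity on diagonal matrices},
Internat. Math. Res. Notices (1999), no.~20, 1087--1095.

\bibitem{Ri} F.~Riesz,
\emph{Sur un th\'eor\`eme de maximum de MM. Hardy et Littlewood},
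J. London Math. Soc. \textbf{7} (1932), 10--13.

\bibitem{St} E.~M.~Stein,
\emph{Singular integrals and differentiability properties of functions},
Princeton University Press, Princeton, 1970.

\bibitem{Sv92} V.~\v Sver\'ak,
\emph{New examples of quasiconvex functions},
Arch. Rational Mech. Anal. \textbf{119} (1992), 293--300.

\bibitem{Sv93} V.~\v Sver\'ak,
\emph{On Tartar's conjecture},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{10} (1993), 405--412.

\bibitem{Ta} L.~Tartar,
\emph{Some remarks on separately convex functions},
in: Microstructure and phase transition, IMA Vol. Math. Appl. \textbf{54},
Springer, New York, 1993, 191--204.

\bibitem{Zha} K.~Zhang,
\emph{A construction of quasiconvex functions with linear growth at infinity},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{19} (1992), 313--326.

\bibitem{Zho} D.~Zhong,
\emph{Critical Sobolev thresholds for openness and discreteness of Monge--Amp\`ere gradient
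mappings}, preprint, arXiv:2608.16757 (2026).

\end{thebibliography}

\end{document}
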